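\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[A short proof of covariance approximation]
  {Why is the sample covariance matrix close to the actual one? A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a distribution in $\R^n$ that lives in a ball of radius $O(\sqrt{n})$ about the
origin and whose one-dimensional marginals have bounded $q$-th moments.
R.~Vershynin proved that for $q>4$, a sample of $N \ge n$ points estimates the covariance
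matrix with error $O\big((\log\log n)^2 (n/N)^{1/2-2/q}\big)$ in the operator norm.
We give a short and self-contained proof, which yields the smaller error
$O(\log\log n \cdot \sqrt{n/N})$ for every $q>2$.
We add the sample points one at a time and follow a single potential function.
The argument uses no nets, decoupling or concentration inequalities.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The approximation problem}
Let $X_1,\ldots,X_N$ be independent copies of a random vector $X$ in $\R^n$. Writing
$x \otimes x = xx^T$, put
$$
\Sigma = \E X \otimes X, \qquad \Sigma_N = \frac{1}{N} \sum_{i=1}^N X_i \otimes X_i .
$$
For centered $X$ these are the covariance matrix and the sample covariance matrix.
We are interested in the size of the operator norm $\|\Sigma - \Sigma_N\|$ when all that is known
about the distribution is that
\begin{equation}\label{moments}
\|X\|_2 \le K\sqrt{n} \ \text{ a.s.}, \qquad
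\E |\ip{X}{x}|^q \le L^q \quad \text{for all } x \in S^{n-1}.
\end{equation}

For $q=2$, M.~Rudelson \cite{R} showed that $N = O(n \log n)$ points give any fixed accuracy,
and here the logarithm is needed. For bounded vectors with sub-exponential marginals,
R.~Adamczak et al. \cite{ALPT} showed that $N = O(n)$ points are enough.
R.~Vershynin conjectured that a fixed number of moments already gives $N = O(n)$.
In \cite[Theorems 1.2 and 6.1]{V} he proved that for $q>4$ and $4 \le n \le N$,
with probability at least $1-\delta$,
\begin{equation}\label{vershynin}
\|\Sigma - \Sigma_N\| \lesssim_{q,K,L,\delta}
(\log\log n)^2 \Big( \frac{n}{N} \Big)^{\frac12 - \frac2q}.
\end{equation}
His proof combines a structure theorem for slowly divergent series, a decoupling principle,
the weak $\ell_2$ estimates of \cite{Vmarg}, nets and truncation.

\subsection{Later results}
The iterated logarithm was removed by S.~Mendelson and G.~Paouris \cite{MP} for $q>8$,
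by O.~Gu\'edon et al. \cite{GLPT} for $q>4$, and by K.~Tikhomirov \cite{Ti} for $q>2$.
For centered $X$ with $\Sigma = I$ and for $N \ge 2n$, Tikhomirov's theorem gives
with probability at least $1-1/n$ that
\begin{equation}\label{tikhomirov}
\|\Sigma - \Sigma_N\| \lesssim_{q,K,L}
\Big( \frac{n}{N} \Big)^{1-\frac2q} \log^4 \frac{N}{n} + \sqrt{\frac{n}{N}} .
\end{equation}
P.~Abdalla and N.~Zhivotovskiy \cite{AZ} obtained a dimension-free version for $q>4$.
These proofs control $\|\sum_{i \in E} X_i \otimes X_i\|$ for all small sets $E$ at once,
by decoupling and chaining over nets of sparse vectors. A separate argument then treats
the small coefficients $\ip{X_i}{x}$.

Closest to our approach is that of N.~Srivastava and R.~Vershynin \cite{SV}, which builds on
the barrier method of J.~Batson, D.~Spielman and N.~Srivastava \cite{BSS}.
It follows the Stieltjes transform as the points are added one at a time.
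For the largest eigenvalue, however, it requires tail bounds on marginals of all
dimensions, and these do not follow from \eqref{moments}.

\subsection{The result}
Our purpose is to give a short proof of \eqref{vershynin} from first principles.
The proof delivers a stronger statement at no extra cost.

\begin{theorem}\label{main}
  Let $4 \le n \le N$ and $\delta \in (0,1)$, and let $X$ satisfy \eqref{moments}
  with some $q>2$. Then, with probability at least $1-\delta$,
  $$
  \|\Sigma - \Sigma_N\| \lesssim_q
  \frac{\max(K,L)^2}{\sqrt{\delta}} \, \log\log n \cdot \sqrt{\frac{n}{N}} .
  $$
\end{theorem}

\begin{remarks}
1. Subscripts of $\lesssim$ list the parameters on which the implied constant may depend,
and $\log$ stands for $\log_2$. Since $\log\log n \ge 1$ and $n/N \le 1$,
Theorem~\ref{main} implies \eqref{vershynin}.
The hypothesis $N \ge n$, which is also made in \cite[Theorem~6.1]{V}, cannot be dropped from either bound:
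for $N=1$ and $X$ uniform on $\{-1,1\}^n$, the error equals $n-1$.

2. As in \cite[Theorem~6.1]{V}, the vectors $X_i$ may have different distributions.
They need not even be independent, as long as \eqref{moments} holds conditionally on the past;
see Theorem~\ref{main full}.

3. We do not recover the bounds without $\log\log n$ from \cite{MP, GLPT, Ti}.
In the generality of Theorem~\ref{main full} this factor is necessary,
as an example at the end of the paper shows.
On the other hand, for $2<q<4$ the rate in Theorem~\ref{main} is better than that in
\eqref{tikhomirov} once $N/n$ exceeds a suitable power of $\log\log n$.
\end{remarks}

\subsection{Organization of the paper}
Section~\ref{s: outline} explains the idea and records two facts from linear algebra.
Section~\ref{s: update} estimates the effect of adding one sample point.
Section~\ref{s: approximation} sums these estimates and so proves the theorem.

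\section{Idea of the proof and preliminaries}\label{s: outline}

\subsection{Counting eigenvalues level by level}
Suppose we add a small rank one matrix $Z \otimes Z$ to a symmetric matrix, and we
care only about the spectrum above some level $u$. Then the component of $Z$ along
the eigenvectors with eigenvalues well below $u$ can be discarded at a small price.
If the other eigenvectors make up a fraction $\kappa$ of the total, the moment assumption
bounds the second order effect of what is left of $Z$ by a multiple of $\kappa^p$,
where $p = \min(q,4)/2 > 1$. The first order effect is cancelled by centering.
So we expect the fraction of eigenvalues above a level to pass from $\kappa$ to about $\kappa^p$
each time the level goes up by a constant. After $O(\log\log n)$ levels no eigenvalues should remain.

A recursion of this kind drives the layered induction of Y.~Azar et al. \cite{ABKU}
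for balanced allocations. As in De Giorgi's iteration \cite{DG}, we replace counting
by squared positive parts. We then combine all levels into one potential with doubly
exponential weights. It plays the role that the trace exponential has in the matrix
deviation inequalities of \cite{AW, Tr}.

\subsection{Notation and the positive part}
All matrices below are real, symmetric and $n \times n$. We write $A \preceq B$ if $B-A$
is positive semidefinite, and we identify a number $u$ with the matrix $uI$.
The matrix $A_+$ is obtained from $A$ by replacing its negative eigenvalues by zero. Define
$$
\phi(A) := \frac{1}{n} \tr (A_+^2) = \frac{1}{n} \sum_{j=1}^n \max(\lambda_j(A),0)^2 .
$$

\begin{lemma}[Convexity and monotonicity]\label{phi}
  For all $A$ and $B$ the following hold.

  (i) $\phi(A) + \frac{2}{n} \tr(A_+ B) \le \phi(A+B)$.

  (ii) If $A \preceq B$, then $\phi(A) \le \phi(B) \le \frac{1}{n} \tr(B^2)$.
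\end{lemma}

\begin{proof}
A product of two positive semidefinite matrices has nonnegative trace. So, for $H = A+B$,
$$
2\tr(A_+^2) + 2\tr(A_+B) = 2\tr(A_+H) \le 2\tr(A_+H_+) \le \tr(A_+^2) + \tr(H_+^2).
$$
This is (i). The first inequality in (ii) follows from (i) with $B-A$ in place of $B$,
and the second is clear from the definition.
\end{proof}

\section{Rank one updates}\label{s: update}

The next proposition says that the expected growth of $\phi$ at one level is controlled
by the $p$-th power of $\phi$ at a lower level.

\begin{proposition}[One random update]\label{update}
  Let $p \in (1,2]$, $\theta \in (0,1]$ and $s \in \{-1,1\}$.
  Let $Z$ be a random vector in $\R^n$ such that
  \begin{equation}\label{Z}
  \|Z\|_2^2 \le \theta \ \text{ a.s.}, \qquad
  \big( \E |\ip{Z}{x}|^{2p} \big)^{1/p} \le \frac{\theta}{n} \quad \text{for all } x \in S^{n-1},
  \end{equation}
  and put $S = \E Z \otimes Z$. Then every fixed matrix $M$ satisfies
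  $$
  \E \phi\big( M + s Z \otimes Z - (s+\theta) S \big)
  \le \phi(M) + \frac{4\theta^2}{n} \min\big( 1, \phi(M+4) \big)^p .
  $$
\end{proposition}

The proof relies on a deterministic lemma, which discards the lower part of the spectrum.

\begin{lemma}[Localization]\label{localization}
  Let $\theta \in (0,1]$, $s \in \{-1,1\}$ and $\|z\|_2^2 \le \theta$.
  Let $P$ be the spectral projection of a matrix $A$ for the interval $(-2,\infty)$. Then
  $$
  A + s \, z \otimes z \preceq A_+ + (s+\theta) \, Pz \otimes Pz .
  $$
\end{lemma}

\begin{proof}
Given $x \in \R^n$, let $y = x - Px$, $\alpha = \ip{Pz}{x}$ and $\beta = \ip{z}{y}$.
Expanding $x$ in an eigenbasis of $A$, we see that
$$
\ip{Ax}{x} \le \ip{A_+x}{x} - 2\|y\|_2^2 .
$$
Since $2|\alpha\beta| \le \theta\alpha^2 + \beta^2/\theta$ and $\beta^2 \le \theta\|y\|_2^2$, we also have
$$
s\ip{z}{x}^2 = s(\alpha+\beta)^2
\le (s+\theta)\alpha^2 + (1+1/\theta)\beta^2
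\le (s+\theta)\alpha^2 + 2\|y\|_2^2 .
$$
Add the two inequalities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{update}]
Put $\gamma = s+\theta \in [-1,2]$ and $A = M - \gamma S$.
Let $P$ be the projection from Lemma~\ref{localization}, and let $k$ be its rank.
Note that $A$ and $P$ are not random, and that $PA_+P = A_+$.
By Lemma~\ref{localization} and Lemma~\ref{phi}(ii),
\begin{align*}
\phi(A + sZ \otimes Z)
&\le \frac1n \tr \big[ (A_+ + \gamma \, PZ \otimes PZ)^2 \big] \\
&= \phi(A) + \frac{2\gamma}{n} \ip{A_+Z}{Z} + \frac{\gamma^2}{n} \|PZ\|_2^4 .
\end{align*}
The first two terms together have expectation $\phi(A) + \frac2n \tr(A_+ \gamma S)$.
By Lemma~\ref{phi}(i), this is at most $\phi(A+\gamma S) = \phi(M)$.

For the last term, write $\|PZ\|_2^2 = \sum_{j=1}^k \ip{Z}{e_j}^2$ with orthonormal vectors $e_j$.
By \eqref{Z} and the triangle inequality, this random variable has $L_p$ norm at most $k\theta/n$.
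It is also bounded by $\theta$, so
$$
\E \|PZ\|_2^4 \le \theta^{2-p} (k\theta/n)^p = \theta^2 (k/n)^p .
$$
Since $\gamma^2 \le 4$ and $k/n \le 1$, it remains to check that $k/n \le \phi(M+4)$.
The matrix $A+3$ has $k$ eigenvalues larger than $1$, so $k/n \le \phi(A+3)$.
Finally, \eqref{Z} gives $0 \preceq S \preceq 1$. Hence $A + 3 \preceq M+4$,
and Lemma~\ref{phi}(ii) finishes the proof.
\end{proof}

\section{Approximation of covariance matrices}\label{s: approximation}

We now prove the general form of Theorem~\ref{main}.
Denote by $\E_{i-1}$ the conditional expectation given $X_1,\ldots,X_{i-1}$.
For independent vectors we have $\E_{i-1} X_i \otimes X_i = \E X_i \otimes X_i$,
so the following result contains both Theorem~\ref{main} and \cite[Theorem~6.1]{V}.

\begin{theorem}\label{main full}
  Let $4 \le n \le N$, $\delta \in (0,1)$ and $q>2$.
  Let $X_1,\ldots,X_N$ be random vectors in $\R^n$ such that, almost surely,
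  the conditional distribution of each $X_i$ given $X_1,\ldots,X_{i-1}$ satisfies \eqref{moments}.
  Then, with probability at least $1-\delta$,
  \begin{equation}\label{deviation}
  \Big\| \frac1N \sum_{i=1}^N \big( X_i \otimes X_i - \E_{i-1} X_i \otimes X_i \big) \Big\|
  \lesssim_q \frac{\max(K,L)^2}{\sqrt{\delta}} \, \log\log n \cdot \sqrt{\frac{n}{N}} .
  \end{equation}
\end{theorem}

\begin{proof}
Dividing the vectors by $\max(K,L)$, we may assume that $K=L=1$.
Condition \eqref{moments} is preserved when $q$ is decreased,
so we may also assume that $p := q/2 \in (1,2]$.

\smallskip
{\bf Step 1: the potential.}
Let $a = (1+p)/2$, and define
$$
\Psi(M) := \sum_{r=0}^\infty w_r \, \phi(M-4r), \qquad \text{where } w_r := 2^{a^r}.
$$
For each $M$ only finitely many terms are nonzero, and $\Psi(0) = 0$. Set
$$
C_p := 4 \Big( w_0 + \sum_{r=1}^\infty \frac{w_r}{w_{r-1}^p} \Big), \qquad
\theta := \sqrt{\frac{\delta n}{2 C_p N}} .
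$$
The series converges, because its terms are $2^{-(p-a)a^{r-1}}$ and $1<a<p$.
Note also that $\theta^2 \le n/N \le 1$.

The vectors $Z_i := \sqrt{\theta/n} \, X_i$ satisfy \eqref{Z} conditionally on the past.
In particular, $S_i := \E_{i-1} Z_i \otimes Z_i \preceq \theta/n$.
Fix a sign $s \in \{-1,1\}$ and let
$$
M_0 := 0, \qquad M_i := M_{i-1} + s Z_i \otimes Z_i - (s+\theta) S_i .
$$

\smallskip
{\bf Step 2: the potential stays small.}
Condition on $X_1,\ldots,X_{i-1}$, and suppose that $\Psi(M_{i-1}) \le 1$.
Then $\phi(M_{i-1} - 4r + 4) \le 1/w_{r-1}$ for all $r \ge 1$.
We apply Proposition~\ref{update} to each of the matrices $M_{i-1} - 4r$, $r \ge 0$,
bounding the minimum by $1$ when $r=0$. Summing with the weights $w_r$, we get
$$
\E_{i-1} \Psi(M_i) \le \Psi(M_{i-1}) + \frac{C_p \theta^2}{n} = \Psi(M_{i-1}) + \frac{\delta}{2N} .
$$
Consequently,
$$
\E_{i-1} \min\big( \Psi(M_i), 1 \big) \le \min\big( \Psi(M_{i-1}), 1 \big) + \frac{\delta}{2N} .
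$$
The last inequality is trivially true when $\Psi(M_{i-1}) > 1$ as well.
Taking expectations and summing over $i$, we obtain
$$
\P \{ \Psi(M_N) \ge 1 \} \le \E \min\big( \Psi(M_N), 1 \big) \le \delta/2 .
$$

\smallskip
{\bf Step 3: from the potential to the norm.}
Let $m := \lceil \log\log n / \log a \rceil$, so that $w_m \ge n$.
If $\Psi(M_N) < 1$, then $\phi(M_N - 4m) < 1/n$, and therefore $M_N \preceq 4m+1$. In this case
$$
s \sum_{i=1}^N (Z_i \otimes Z_i - S_i)
= M_N + \theta \sum_{i=1}^N S_i
\preceq 4m + 1 + \frac{\theta^2 N}{n} \preceq 4m+2 .
$$
With probability at least $1-\delta$ this bound holds for both signs $s$.
The left side of \eqref{deviation} is then at most
$$
\frac{n}{\theta N} (4m+2) = (4m+2) \sqrt{\frac{2C_p}{\delta}} \sqrt{\frac{n}{N}} .
$$
Since $4m+2 \lesssim_q \log\log n$, the theorem is proved.
\end{proof}

\begin{remark}[The iterated logarithm is necessary in Theorem~\ref{main full}]
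Fix $q>2$ and an integer $b \ge q/2+1$. For a large integer $m$, let $n = 2^{b^m}$, $N = 2n$,
and $k_r = 2^{-b^r} n$ for $0 \le r \le m$.
Starting from a subspace $V_0$ of dimension $k_0$, we generate the vectors in rounds $r = 0,\ldots,m-1$.
In round $r$, each $X_i$ is zero with probability $1-(k_r/n)^{q/2}$. Otherwise it is uniformly
distributed among the vectors of length $\sqrt n$ in $V_r$ that are orthogonal
to the earlier vectors of this round. The round ends when $k_{r+1}$ nonzero vectors have appeared,
and their span is called $V_{r+1}$. After the last round, all $X_i$ are zero.

Each nonzero vector of round $r$ is drawn from the sphere of a subspace of dimension
$d \ge k_r - k_{r+1} \ge k_r/2$. So for every unit vector $x$,
$$
\E_{i-1} |\ip{X_i}{x}|^q \lesssim_q (k_r/n)^{q/2} (n/d)^{q/2} \lesssim_q 1,
\qquad \E_{i-1} \ip{X_i}{x}^2 \le 2 .
$$
Thus the hypotheses of Theorem~\ref{main full} hold with $K=1$ and $L \lesssim_q 1$.
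The expected length of round $r$ is $k_{r+1} (n/k_r)^{q/2} \le 2^{-b^r} n$,
and these numbers add up to at most $n$.
Hence, with probability at least $1/2$, all rounds end by time $N$.
In that event $\frac1n \sum_{i=1}^N X_i \otimes X_i$ is the sum of the orthogonal projections
onto $V_1 \supset \cdots \supset V_m \ne \{0\}$, so its norm is $m$.
The left side of \eqref{deviation} is then at least $m/2 - 2$, where $m = \log\log n / \log b$.
\end{remark}

\end{document}
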